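\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\poly}{\mathrm{poly}}
\allowdisplaybreaks

\begin{document}
\title{Approximation Schemes for Sequential Hiring\\ with Matroids and Gross Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the sequential hiring problem, a firm adaptively makes at most $T$ binding offers, each accepted independently with a known probability. An approximation scheme is known when positions are identical and values are additive (Segev and Stein, 2026). When the team must be independent in an arbitrary matroid, or when its value depends on an assignment of people to jobs, the best known guarantee has been $1-1/e$.

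We give an efficient polynomial-time approximation scheme for every monotone gross-substitutes valuation, a class that covers both settings. Using only a value oracle, our algorithm runs in $F(\eps)\cdot n^{O(1)}$ time, never exceeds $T$ offers, and obtains a $1-\eps$ fraction of the optimal adaptive reward. The proof has three main parts:
\begin{itemize}
\item \emph{Damped greedy policies}: When all acceptance probabilities are much larger than $1/T$, a modified greedy rule nearly attains the Lagrangian bound under a hard deadline.
\item \emph{Separation}: Up to a small loss, every instance splits into such a pool and a pool that yields few hires. The two interact only through a modified valuation and the time used.
\item \emph{Bounded complexity}: With few hires, gross substitutability allows us to replace the applicants by a bounded number of types.
\end{itemize}
\end{abstract}

\section{Introduction}

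A firm that recruits several people rarely has interchangeable positions. Applicants qualify for some jobs and not for others, departments have quotas, and a second specialist in an area is worth less than the first. The standard economic description of such preferences is the gross-substitutes condition, which Kelso and Crawford \cite{KC} introduced to study labor markets. Under this condition, choosing the best team from a known pool is easy.

The difficulty is that applicants may decline, and the recruiting season leaves time for only so many offers. Purohit, Gollapudi, and Raghavan \cite{PGR} modeled this difficulty as the sequential hiring problem, for which Segev and Stein \cite{SS} recently gave an approximation scheme. In their model, past hires affect the future only through the number of open positions. In general, the future depends on exactly who was hired. We show that near-optimal adaptive policies can nevertheless be computed efficiently.

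Section~\ref{sec:model} describes the model, and Section~\ref{sec:known} reviews what was known. Section~\ref{sec:results} presents our results, and Section~\ref{sec:related} discusses the earlier ideas that we use.

\subsection{Model description}\label{sec:model}

There is a set $N$ of $n$ applicants and a horizon $T\le n$. Applicant $i$ would accept an offer with probability $p_i>0$, independently of the others. We denote by $R$ the random set of those who would accept. A team $S\subseteq N$ has value $g(S)\in\mathbb R\cup\{-\infty\}$, where $g(\emptyset)=0$, and it is \emph{feasible} if this value is finite. For feasible $S$, write $g(A\mid S)=g(S\cup A)-g(S)$.

\paragraph{Valuations.} We say that $g$ is \emph{gross substitutes} (GS) if for all $X,Y\subseteq N$ and $i\in X\setminus Y$, there is $J\subseteq Y\setminus X$ with $|J|\le1$ and
\begin{equation}\label{eq:exc}
g(X)+g(Y)\le g((X-i)\cup J)+g((Y\setminus J)+i).
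\end{equation}
This property is also called M$^\natural$-concavity, and it is equivalent to the condition of Kelso and Crawford \cite{FY}. We call $g$ \emph{monotone} if $g(X)\le g(Y)$ whenever $X\subseteq Y$ and $Y$ is feasible. The following are monotone GS valuations \cite{M03,M16}:
\begin{itemize}
\item $g(S)=\sum_{i\in S}v_i$ on the independent sets of any matroid, with $v\ge0$, and $g(S)=-\infty$ elsewhere. Uniform matroids give the model of \cite{PGR,SS}.
\item The weight of a best assignment of $S$ to jobs, for arbitrary applicant--job values.
\item Weighted matroid rank functions, and sums of increasing concave functions of the head counts in nested departments.
\end{itemize}
The class is also closed under imposing a cap $|S|\le k$.

\paragraph{Policies and objective.} A policy makes at most $T$ offers, one at a time and to distinct applicants, and it sees each response immediately. An applicant who accepts joins the team irrevocably. With current team $S$, an offer to $i$ is allowed only if $S+i$ is feasible. The reward is the value of the final team, and $\opt$ is the largest expected reward of any adaptive policy. We access $g$ through a value oracle. Running times count oracle calls, arithmetic operations, and coin flips.

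\subsection{Existing results and open questions}\label{sec:known}

\paragraph{Identical positions.} For $k$ identical positions, the $\frac12$-approximation of \cite{PGR} was improved to $1-e^{-k}k^k/k!$ by Epstein and Ma \cite{EM}. Segev and Stein \cite{SS} obtained a $(1-\eps)$-approximation in $n^{O(1)}T^{2^{\tilde O(1/\eps^2)}}$ time. Approximation schemes are also known for the closely related ProbeMax and ProbeTop-$k$ problems \cite{FLX,SSi,EM}.

\paragraph{Matroids and substitutes.} With a matroid constraint, our model is the stochastic probing problem of Gupta and Nagarajan \cite{GN} with an arbitrary inner matroid and a limit on the number of probes. With a finite valuation, it is a case of stochastic submodular maximization, which admits a $(1-1/e)$-approximation \cite{AN,GK}. Essentially the same factor follows for matroid constraints: apply the non-adaptive algorithm of \cite{AN} to the weighted rank function, and approach the selected applicants in order of value. We know of no better guarantee for general matroids or for general GS valuations. For coverage functions, which are sums of GS valuations, beating $1-1/e$ is NP-hard even when every applicant accepts \cite{F}.

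\paragraph{Open questions.} The scheme of \cite{SS} relies on an LP when $k$ is large and on a small decision tree when $k$ is small. A general matroid can contain both situations at once, and even a single hire can lead to $n$ different residual problems. This raises two questions.
\begin{enumerate}
\item \emph{Beyond $1-1/e$?} Are approximation schemes peculiar to identical positions, or do they exist for all matroids and all GS valuations?
\item \emph{Simple policies?} Can a near-optimal policy be described concisely when the identities of the hires matter?
\end{enumerate}

\subsection{Main contributions and technical highlights}\label{sec:results}

\paragraph{Approximation scheme.} Our main result answers both questions.

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a randomized algorithm that, given any instance with a monotone GS valuation, computes a policy with at most $T$ offers and expected reward at least $(1-\eps)\cdot\opt$. Computing and executing the policy take $F(\eps)\cdot n^{O(1)}$ time, where the exponent is an absolute constant.
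\end{theorem}

The expectation includes the algorithm's coins. The policy first processes at most $F(\eps)$ adaptively chosen batches of applicants and then makes one greedy pass, skipping some offers along the way. The function $F$ is a tower of exponentials of constant height, so the theorem concerns approximability and is not a practical algorithm. Our proof uses that responses are binary and that all offers take equally long.

\paragraph{Damped greedy policies.} If offers have a price instead of a deadline, a greedy rule is optimal. Its number of offers need not be concentrated, even when each applicant is insignificant. In Section~\ref{sec:damped}, we restore concentration by randomly skipping offers that are barely profitable. This gives a fast algorithm for one large class of instances.

\begin{theorem}\label{thm:likely}
If $g$ is GS and $p_iT\ge\eps^{-4}$ for all $i$, then a policy with expected reward $(1-O(\eps))\cdot\opt$ can be computed in $\poly(n,1/\eps)$ time.
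\end{theorem}

\paragraph{Separation.} In Section~\ref{sec:sep}, we find a pool of likely applicants whose responses reveal almost nothing of importance. Offers to this pool can be postponed to the end. The remaining applicants yield a bounded expected number of hires. They face a new GS valuation, together with a reward for unused time.

\paragraph{Bounded complexity.} Section~\ref{sec:sparse} solves this remaining problem. The exchange property limits the ways in which small teams can distinguish between applicants. We use this fact twice, first to shrink the pool to bounded total acceptance probability and then to cluster it into boundedly many types.

\subsection{Related work}\label{sec:related}

\paragraph{Prices and greedy rules.} Charging the cost of probing to successful outcomes and then simulating a greedy algorithm is the method of Kleinberg, Waggoner, and Weyl \cite{KWW} and Singla \cite{Si}. Simulated probes are a standard tool in stochastic probing \cite{GN}. For deterministic problems with budgets, approximation schemes are known for GS valuations \cite{Sh} and, via representative sets, for matroids \cite{DKS}.

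\paragraph{Block policies.} Acting on batches goes back to Bhalgat, Goel, and Khanna \cite{BGK}, and it underlies the schemes of \cite{FLX,SSi,SS}. Poisson approximation was used for this purpose by Li and Yuan \cite{LY}. Our normalization borrows from \cite{SS} the idea of raising a probability and lowering a value while preserving their product.

\paragraph{Set systems of bounded complexity.} Lemma~\ref{lem:span} is a real-valued analogue of having bounded semi-ladder index \cite{FPST}. We combine it with the end-homogeneous sequences of Erd\H{o}s and Rado \cite{ER} and with Dudley's packing argument \cite{D}. The clustering step follows the approach of regularity lemmas for bounded VC-dimension \cite{AFN,FPS}.

\section{Technical Background}\label{sec:background}

Throughout, $M=1/\eps$ is an integer of size at least $10$, and $O(\cdot)$ hides absolute constants. It suffices to prove Theorem~\ref{thm:main} with a loss of $O(\eps)$. For a vector $q$, we write $q(A)=\sum_{i\in A}q_i$. The lemmas of this section are proved in Appendix~\ref{app:background}.

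\subsection{Gross substitutes and prices}

We use four known properties of a GS valuation. See \cite{M03,M16} for the first three and \cite{M18} for the last.
\begin{itemize}
\item[(G1)] Subsets of feasible sets are feasible, and $g(i\mid X)\ge g(i\mid Y)$ for feasible $X\subseteq Y$ and $i\notin Y$.
\item[(G2)] Property \eqref{eq:exc} is preserved by restriction, by passing to $g(\cdot\mid S)$, by subtracting a linear function, and by passing to the function $S\mapsto\max_{A\subseteq B}g(S\cup A)$ on subsets of $N\setminus B$.
\item[(G3)] The function $g(A)-q(A)$ is maximized by starting from $A=\emptyset$ and repeatedly adding an element of largest \emph{surplus} $g(i\mid A)-q_i$, as long as this surplus is positive.
\item[(G4)] For all $X,Y$ and $I\subseteq X\setminus Y$, there is $J\subseteq Y\setminus X$ with $|J|\le|I|$ and
$g(X)+g(Y)\le g((X\setminus I)\cup J)+g((Y\setminus J)\cup I)$.
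\end{itemize}
Let $q$ assign prices in $\mathbb R\cup\{\infty\}$ to a set $B$. For feasible $S$ disjoint from $B$, define
\[
U(S,q)=\max_{A\subseteq B}\{g(S\cup A)-q(A)\},\qquad U(q)=U(\emptyset,q),\qquad m(S,q)=U(S,q)-U(q).
\]
We write $q^X$ for the vector that equals $q$ on $X$ and $\infty$ elsewhere. A scalar stands for a uniform price vector, and we put $\psi_z(X)=\max_{A\subseteq X}\{g(A)-z|A|\}$.

Let $D(q)$ be the output of (G3) when ties go to the smallest index. This is the unique optimal set once each $q_i$ is raised by $2^i\xi$ for a sufficiently small $\xi>0$. The next two lemmas are standard consequences of the exchange property.

\begin{lemma}\label{lem:price}
If $q\le q'+\delta$ coordinatewise, where $\delta\ge0$, then $m(S,q)\le m(S,q')+\delta|S|$. In particular, $X\mapsto U(q^X)$ is monotone and submodular.
\end{lemma}

\begin{lemma}\label{lem:swap}
Raising the price of $i$, possibly to $\infty$, either leaves $D(q)$ unchanged, or removes $i$ from it and adds at most one other element.
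\end{lemma}

We will also use the Efron--Stein inequality \cite[Theorem~3.1]{BLM}. For any real function $G$, it gives
\begin{equation}\label{eq:es}
\Var\, G(R)\le\E\sum_{i\in R}\big(G(R)-G(R-i)\big)^2 .
\end{equation}

\subsection{Phantom offers}

A policy is \emph{safe} if it approaches $i$ only when $g(i\mid S)\ge0$, where $S$ is its current team. When simulating a policy, we may replace an offer by a \emph{phantom}: we draw the response ourselves and continue as if it were real. The real team is then a subset of the simulated one. The next lemma does not assume monotonicity, and its policies may make more than $T$ offers.

\begin{lemma}\label{lem:phantom}
Let $g$ be GS.
\begin{itemize}
\item[(a)] Any policy, even one that ignores feasibility, can be simulated by a safe policy with no more offers. The real team $S$ and the simulated team $\hat S$ satisfy $g(S)\ge\max\{g(\hat S),0\}$.
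\item[(b)] In a run of a safe policy, let $a_i\ge0$ be the marginal value of $i$ when hired. Every subset $S$ of the team has $g(S)\ge a(S)$. Hence a safe policy with at most $T'\ge T$ offers can be simulated with $T$ offers, keeping a $T/T'$ fraction of its expected reward.
\item[(c)] Given any history, the next $T$ offers of a safe policy add at most $\opt$ in expectation. Hence a safe policy with a random number $\tau$ of offers earns at most $(1+\E\tau/T)\cdot\opt$.
\end{itemize}
\end{lemma}

By part (a), some optimal policy is safe.

\subsection{Normalized instances}\label{sec:norm}

Call an instance \emph{normalized} if $g$ is GS but not necessarily monotone, $\opt\le1$, $g(i)\le M$ for all $i$, and every $p_i$ is a power of $1-\eps$ with $p_i\ge\eps^2/T$.

\begin{lemma}\label{lem:norm}
From a monotone GS instance with $\opt\in[\frac14,\frac12]$, we can efficiently construct a normalized instance with the following property. Any safe policy that is within an additive $\gamma$ of optimal for it can be efficiently converted to a policy within $\gamma+O(\eps)$ of optimal for the original instance.
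\end{lemma}

\paragraph{Guessing and sampling.} Let $v=\max_i p_ig(i)$, which we may assume is positive. Since $v\le\opt\le Tv$, one of $O(\log (2T))$ scalings puts $\opt$ in $[\frac14,\frac12]$. We try every value of every guess, and abandon computations that are ill-defined or exceed the time bound. Each candidate policy is made safe and limited to $T$ offers. The sum of $p_ig(i\mid S)$ over its offers is an unbiased estimate of its reward, and it lies in $[0,T\cdot\opt]$. Polynomially many simulations therefore identify the best candidate up to $\eps\cdot\opt$.

The other expectations that we need are also estimated by sampling. In each case, the range divided by the required accuracy is within our time bound. By Hoeffding's inequality, all estimates are accurate with probability at least $1-\eps$. Safe policies have nonnegative rewards, so failures cost $O(\eps)$, and we ignore them below.

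\section{Damped Greedy Policies}\label{sec:damped}

Define the \emph{cost} of applicant $i$ as $c_i=1/(p_iT)$. Each offer adds $1/T$ to the cost of the team in expectation. A policy with $\tau$ offers and team $A$ therefore satisfies $\E c(A)=\E\tau/T$. Let $\Lambda=\{0,\eps,2\eps,\dots,1/\eps\}$, and define
\[
u(\lambda)=\E\, U\big((\lambda c)^R\big),\qquad w(b)=\min_{\lambda\in\Lambda}\{u(\lambda)+\lambda b\}.
\]
Every $A\subseteq R$ has $g(A)\le U((\lambda c)^R)+\lambda c(A)$, so $\opt\le w(1)$. We show that this bound is nearly attained when costs are small.

\begin{theorem}\label{thm:damped}
Suppose that $g$ is GS, $\opt\le1$, and $c_i\le\eps^4$ for all $i$. For every $b\in[0,1]$, we have $w(b)\le2$. Moreover, in $\poly(n,1/\eps)$ time we can compute a safe policy with at most $(b+4\eps)T$ offers and expected reward at least $w(b)-O(\eps)$.
\end{theorem}

Theorem~\ref{thm:likely} follows by guessing the scale, taking $b=1$, and applying Lemma~\ref{lem:phantom}(b).

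\subsection{Definitions and notation}\label{sec:greedy}

\paragraph{The greedy policy.} Given prices $q\ge0$, the \emph{greedy policy} repeatedly approaches a remaining applicant of largest surplus, as long as this surplus is positive. Ties go to the smallest index. Rejections do not change any surplus, so the policy runs (G3) on $R$ and hires $A=D(q^R)$. It is safe, and Lemma~\ref{lem:phantom}(c) gives
\begin{equation}\label{eq:long}
\E g(A)\le1+\E c(A).
\end{equation}
For $q=c$, this shows that $u(1)\le1$, and hence $w(b)\le2$. For $q=c/\eps$, we have $g(A)\ge c(A)/\eps$, and hence $\E c(A)\le2\eps$.

\paragraph{Why damping is needed.} Consider $k$ positions. Suppose that the greedy policy starts with $2k$ applicants who accept with probability $\frac12$. They leave a number of vacancies whose mean and standard deviation are both of order $\sqrt k$. If the vacancies are filled by much less likely applicants, this random number determines almost the entire duration.

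\paragraph{The damped policy.} Simulate the greedy policy. When it approaches $j$ with surplus $s_j$, make the offer real with probability
\[
x_j=\min\{1,\ s_j/(\eps c_j)\},
\]
and use a phantom otherwise. This policy is safe by (G1). Its \emph{load} is
\[
\Phi(q^R)=\sum_{j\in D(q^R)}x_jc_j=\frac1\eps\sum_{j\in D(q^R)}\min\{\eps c_j,s_j\}.
\]

\subsection{Stability of the load}

\begin{lemma}\label{lem:load}
Changing one price changes $\Phi(q^R)$ by at most $\eps^4$. In addition, $\Var\,\Phi(q^R)\le\eps^3\cdot\E U(q^R)$.
\end{lemma}

\begin{proof}
By (G1), the surpluses along a greedy run are non-increasing. For $y\ge0$, the hires with $s_j>y$ are therefore exactly the members of $D(q^R+y)$. Consequently,
\[
\Phi(q^R)=\frac1\eps\int_0^{\eps^5}\big|\{j\in D(q^R+y):\eps c_j>y\}\big|\,dy .
\]
By Lemma~\ref{lem:swap}, changing one price changes the integrand by at most $1$. This proves the first claim.

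Now remove an applicant $i$ from $R$. If $i\notin D(q^R)$, nothing changes. Otherwise, the integrand changes only for $y<s_i$, so $\Phi$ changes by at most $\min\{\eps^4,s_i/\eps\}$. The square of this quantity is at most $\eps^3s_i$. The surpluses of the hires sum to $U(q^R)$, and \eqref{eq:es} gives the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:damped}}

\paragraph{Choosing prices.} Move from $q=c/\eps$ to $q=0$ through the vectors $\lambda c$ with $\lambda\in\Lambda$, lowering one coordinate at a time from $\lambda c_i$ to $(\lambda-\eps)c_i$. At each step, estimate $\E\Phi$ to within $\eps$. Stop when the estimate first reaches $b+\eps$, or at $q=0$ if it never does.

Initially $\E\Phi\le2\eps$, and each step changes $\E\Phi$ by at most $\eps^4$. Hence the final vector $q$ satisfies, for some $\lambda\in\Lambda$,
\begin{equation}\label{eq:tuned}
(\lambda-\eps)c\le q\le\lambda c,\qquad \E\Phi\le b+3\eps,\qquad \lambda\,\E\Phi\ge\lambda b .
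\end{equation}

\paragraph{Expected reward.} Let $A=D(q^R)$. By Lemma~\ref{lem:phantom}(b), the damped policy earns at least $\E\sum_{j\in A}x_j(s_j+q_j)$. Whenever $x_j<1$, we have $s_j=\eps x_jc_j$, so $\sum_{j\in A}(1-x_j)s_j\le\eps\Phi$. The expected reward is thus at least
\begin{equation}\label{eq:reward}
\E U(q^R)-\eps\,\E\Phi+\E\sum_{j\in A}x_jq_j\ \ge\ u(\lambda)+(\lambda-2\eps)\,\E\Phi\ \ge\ w(b)-O(\eps).
\end{equation}

\paragraph{Enforcing the deadline.} Let $\tau$ be the number of real offers. A simulated offer to $j$ adds
\[
\tfrac1T\cdot\mathbf 1[\text{the offer is real}]-x_jc_j\cdot\mathbf 1[j\text{ accepts}]
\]
to $\tau/T-\Phi$. This term has conditional mean zero. Its conditional variance is at most $x_j/T^2+x_jc_j/T\le2\eps^4x_j/T$. It follows that $\E\tau/T=\E\Phi$ and $\E(\tau/T-\Phi)^2\le2\eps^4\,\E\Phi$.

By Lemma~\ref{lem:phantom}(c), the left side of \eqref{eq:reward} is at most $1+\E\Phi$. Since $q\ge0$, we get $\E U(q^R)\le3$. Lemma~\ref{lem:load} now shows that $Z=\tau/T-\E\Phi$ has $\E Z^2=O(\eps^3)$.

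Stop the policy after $\lfloor(b+4\eps)T\rfloor$ real offers. By \eqref{eq:tuned}, this matters only if $Z>\eps$. In that case, the omitted offers form at most $2+Z$ consecutive groups of at most $T$. By Lemma~\ref{lem:phantom}(c), the loss is at most the expected number of groups, which is at most
\[
\E\big[(2+Z)\mathbf 1[Z>\eps]\big]\le3\,\E Z^2/\eps^2=O(\eps).
\]
This proves Theorem~\ref{thm:damped}.

\section{Reduction to Sparse Instances}\label{sec:sep}

We now consider an arbitrary normalized instance.

\paragraph{Outline.} Section~\ref{sec:reliable} constructs pools whose outcome is predictable. Section~\ref{sec:separation} shows how such a pool separates from the other applicants. Section~\ref{sec:reduction} then derives Theorem~\ref{thm:main} from a result on sparse instances.

\subsection{Reliable pools}\label{sec:reliable}

Let $0<\delta\le\eps^4$. A pool $B\subseteq N$ is \emph{$\delta$-reliable} if $c_i\le\eps\delta$ for all $i\in B$, $\psi_\delta(B)\le2$, and the nonnegative variable
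\[
\Delta=\psi_\delta(B)-\psi_\delta(B\cap R)
\]
has $\E\Delta\le3\eps$. In words, at a price of $\delta$ per hire, those who accept are nearly as useful as the whole pool.

\begin{lemma}\label{lem:peel}
Given $X\subseteq N$ and $\delta$, we can compute a $\delta$-reliable pool $B\subseteq X$ in $\poly(n,1/\delta)$ time, such that $\sum\{p_i: i\in X\setminus B,\ c_i\le\eps\delta\}\le4/(\eps\delta)$.
\end{lemma}

\begin{proof}
Start with $B=\{i\in X:c_i\le\eps\delta\}$. Put $\delta'=(1-\eps)\delta$ and $\Pi(B)=\E\psi_{\delta'}(B\cap R)$. Let $A$ be the team hired by the greedy policy on $B$ at the uniform price $\delta'$. Then $c(A)\le\eps\delta|A|\le\frac{\eps}{1-\eps}g(A)$, and \eqref{eq:long} gives $\E g(A)\le2$. Hence
\begin{equation}\label{eq:pi}
\Pi(B)\le2\qquad\text{and}\qquad\eps\delta\,\E|A|\le3\eps .
\end{equation}
The same bounds hold for every subset of $B$.

For $i\in B$, let $\theta_i=\E[\psi_{\delta'}((B\cap R)+i)-\psi_{\delta'}((B\cap R)-i)]$. Estimate these numbers to within $\eps\delta/4$. If some estimate exceeds $3\eps\delta/4$, remove that applicant and repeat. Removing $i$ lowers $\Pi$ by $p_i\theta_i\ge p_i\eps\delta/2$, so the removed probabilities sum to at most $4/(\eps\delta)$.

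At the end, $\theta_i\le\eps\delta$ for all $i\in B$. By the submodularity in Lemma~\ref{lem:price}, every $Y\subseteq B$ satisfies
\[
g(Y)-\delta'|Y|\le\E\psi_{\delta'}((B\cap R)\cup Y)\le\Pi(B)+\eps\delta|Y|.
\]
Thus $\psi_\delta(B)\le\Pi(B)\le2$. On the other hand, $\E\psi_\delta(B\cap R)\ge\E[g(A)-\delta|A|]\ge\Pi(B)-3\eps$ by \eqref{eq:pi}.
\end{proof}

\subsection{Separating a reliable pool}\label{sec:separation}

Fix a $\delta$-reliable pool $B$. All price vectors below are indexed by $B$, and $u$ and $w$ refer to the instance restricted to $B$. Write $U_\lambda=U((\lambda c)^R)$. For $S\subseteq N\setminus B$, define $h(S)=m(S,\delta)$ if $S$ is feasible, and $h(S)=-\infty$ otherwise. By (G2) and (G3), $h$ is GS and can be evaluated in polynomial time. By (G1), $h(i)\le g(i)\le M$.

\begin{lemma}\label{lem:sep}
For every realization of $R$, every $\lambda\in\Lambda$, and every feasible $S\subseteq N\setminus B$,
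\[
h(S)+U_\lambda-\delta|S|\ \le\ U\big(S,(\lambda c)^R\big)\ \le\ h(S)+U_\lambda+\Delta .
\]
\end{lemma}

\begin{proof}
The first inequality is Lemma~\ref{lem:price} with $q=\delta$ and $q'=(\lambda c)^R$. For the second, note that $\lambda c\le\delta$. The same lemma gives
\[
m\big(S,(\lambda c)^R\big)\le m(S,\delta^R)\le U(S,\delta)-\psi_\delta(B\cap R)=h(S)+\Delta.\qedhere
\]
\end{proof}

Because these bounds hold for all $S$ simultaneously, they apply to a team that is chosen after seeing responses from $B$. The next lemma shows that $U_\lambda$ hardly depends on those responses. It is proved in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:conc}
$\E\max\{|U_\lambda-u(\lambda)|:\lambda\in\Lambda,\ u(\lambda)\le2\}=O(\eps)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:reduction}

\paragraph{Sparse instances.} For $K\ge1$, a \emph{$K$-sparse instance} consists of the following:
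\begin{itemize}
\item a pool $V$ with a GS valuation $h$ satisfying $h(i)\le M$;
\item probabilities as in a normalized instance, with $\sum\{p_i:p_i>K/T\}\le K$;
\item a non-increasing function $\omega:[0,T]\to[0,M]$.
\end{itemize}
Policies may ignore feasibility. A run with team $S$ and $t$ offers has payoff $(h(S)+\omega(t))^+$, where $x^+=\max\{x,0\}$. Let $\mathrm{SP}$ be the best expected payoff with at most $T$ offers, and write $t^-=(t-2\eps T)^+$. Section~\ref{sec:sparse} proves the next result.

\begin{theorem}\label{thm:sparse}
For a $K$-sparse instance, we can compute in $F_0(K/\eps)\cdot n^{O(1)}$ time a policy with at most $(1+2\eps)T$ offers and
$\E(h(S)+\omega(t^-))^+\ge\mathrm{SP}-O(\eps)$.
The policy uses at most $F_0(K/\eps)$ batches, and $F_0$ is a tower of exponentials of constant height.
\end{theorem}

\paragraph{Splitting the applicants.} Let $\delta_j=\eps^{2j+2}$ and $B_0=N$. For $j=1,\dots,M+1$, use Lemma~\ref{lem:peel} to obtain a $\delta_j$-reliable pool $B_j\subseteq B_{j-1}$. The $M$ sets $B_j\setminus B_{j+1}$ with $1\le j\le M$ are disjoint. For one of them, the marginal values of its hires under an optimal safe policy have expected sum at most $\eps$. By Lemma~\ref{lem:phantom}(b), deleting this set lowers $\opt$ by at most $\eps$. We guess its index $j$ and put
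\[
V=N\setminus B_j,\qquad B=B_{j+1},\qquad\delta=\delta_{j+1},\qquad K=5/(\eps\delta_j).
\]
An applicant with $p_i>K/T$ has $c_i\le\eps\delta_\ell$ for all $\ell\le j$. The probabilities of such applicants in $V$ therefore sum to at most $\sum_{\ell\le j}4/(\eps\delta_\ell)\le K$. Note also that $\delta K=5\eps$.

Define $h$ and $w$ from $B$ as above. Estimate each $u(\lambda)$ to within $\eps$, let $\hat w$ be the resulting version of $w$, and put $\omega(t)=\hat w(1-t/T)$. Then $0\le\omega\le3$, and $(V,h,\omega)$ is a $K$-sparse instance.

\paragraph{Upper bound.} Consider an optimal policy on $V\cup B$. Suppose that it makes $t$ offers to $V$ and $t_B$ offers to $B$, and that it hires $S\subseteq V$ and $A\subseteq B$. Let $\lambda$ attain $w(1-t/T)$. Then $u(\lambda)\le2$, since $w\le2$. Using Lemma~\ref{lem:sep} and $t_B\le T-t$, we obtain
\begin{align*}
g(S\cup A)&\le U\big(S,(\lambda c)^R\big)+\lambda c(A)\\
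&\le h(S)+w(1-t/T)+\Delta+|U_\lambda-u(\lambda)|+\tfrac1\eps\,|c(A)-t_B/T| .
\end{align*}
The variable $c(A)-t_B/T$ is a sum of at most $T$ martingale differences, each of variance at most $p_ic_i^2\le\eps\delta/T$. Together with Lemma~\ref{lem:conc}, this shows that the last three terms have expectation $O(\eps)$. A policy on $V$ can generate the pair $(S,t)$ by using phantoms for $B$. Hence $\opt\le\mathrm{SP}+O(\eps)$.

\paragraph{The policy.} First run the policy of Theorem~\ref{thm:sparse} on $V$, obtaining $S$ after $t$ offers. If $S$ is feasible, apply Theorem~\ref{thm:damped} to the valuation $g(\cdot\mid S)$ on $B$, with $b=1-t^-/T$. By (G1), that instance has optimum at most $1$, and its responses are independent of the first phase. Conditional on the first phase, Lemma~\ref{lem:sep} shows that the expected value of the final team $\hat S$ is at least
\[
\min_{\lambda\in\Lambda}\big\{\E U\big(S,(\lambda c)^R\big)+\lambda b\big\}-O(\eps)\ \ge\ h(S)+\omega(t^-)-\delta|S|-O(\eps).
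\]
The first phase makes at most $2T$ offers, so $\delta\,\E|S|\le3\delta K=15\eps$. Taking positive parts, which also covers infeasible $S$, gives
\[
\E\, g(\hat S)^+\ \ge\ \mathrm{SP}-O(\eps)\ \ge\ \opt-O(\eps).
\]
The total number of offers is at most $t+(b+4\eps)T\le(1+6\eps)T$. Parts (a) and (b) of Lemma~\ref{lem:phantom} turn this into a safe policy with at most $T$ offers and expected reward $\opt-O(\eps)$. Since $K=(1/\eps)^{O(1/\eps)}$, Lemma~\ref{lem:norm} completes the proof of Theorem~\ref{thm:main}.

\section{Approximation Scheme for Sparse Instances}\label{sec:sparse}

We now prove Theorem~\ref{thm:sparse}. In this section, $\psi_z$ is defined with respect to $h$. A quantity is \emph{bounded} if it is at most a constant-height tower of exponentials in $K/\eps$.

\paragraph{Outline.} Section~\ref{sec:structure} establishes the structural property on which the algorithm rests. The following three steps shrink the pool, cluster it into types, and group it into batches.

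\subsection{Structural properties of small teams}\label{sec:structure}

Let $k=\lceil MK^2/\eps\rceil$ and $L=(k+2)M$. With at most $T$ offers, the probabilities of the approached applicants sum to at most $2K$. The difference between $|S|$ and this sum is a martingale of variance at most $2K$, so $\E|S|^2=O(K^2)$. When $|S|>k$, the payoff is at most $M(|S|+1)\le2M|S|^2/k$. At a loss of $O(\eps)$, we may therefore work with the payoff
\[
\rho(S,t)=(h(S)+\omega(t))^+\cdot\mathbf 1[|S|\le k]\ \in[0,L].
\]

A \emph{context} is a feasible set $Q$ with $|Q|\le k$. For $e\in Q$, we use the convention $h(e\mid Q)=-\infty$. The next lemma says that if a context makes all of $Y$ unattractive, then it does the same to every applicant who adds little to $Y$. Whether an applicant adds little to $Y$ can be tested without knowing the context.

\begin{lemma}\label{lem:span}
Let $Q$ be a context, let $|z|\le2L$, and suppose that $h(y\mid Q)\le z$ for all $y\in Y$. Then:
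\begin{itemize}
\item[(a)] $h(e\mid Q)\le z+\psi_z(Y+e)-\psi_z(Y)$ for every applicant $e$;
\item[(b)] $\psi_z(Y)\le3kL$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z\subseteq Y$ attain $\psi_z(Y)$.

For (a), we may assume that $e\notin Q\cup Y$. By \eqref{eq:exc}, there is $J\subseteq Z\setminus Q$ with $|J|\le1$ such that
\begin{align*}
h(Q+e)+h(Z)&\le h(Q\cup J)+h((Z\setminus J)+e)\\
&\le h(Q)+z|J|+\psi_z(Y+e)+z(|Z|-|J|+1).
\end{align*}
Rearranging gives the claim.

For (b), apply (G4) to $Q$ and $Z$ with $I=Q\setminus Z$, and let $W=(Q\cap Z)\cup J$. Then $W\subseteq Z$, $|W|\le k$, and $Z\setminus W$ is disjoint from $Q$. By (G1),
\[
h(Q)+h(Z)\le h(W)+h(Q\cup(Z\setminus W))\le kM+h(Q)+z|Z\setminus W|.
\]
Hence $\psi_z(Y)\le kM+k|z|\le3kL$.
\end{proof}

For $\alpha\in(0,1]$, let $\Theta_\alpha$ be the set of multiples of $\alpha$ in $[-2L,2L]$, and let $d_\alpha=3kL/\alpha$.

\subsection{Step 1: Shrinking the pool}

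Different branches of an optimal policy may use entirely different applicants. We show that a small pool can serve all branches.

\begin{lemma}\label{lem:standin}
Given $X\subseteq V$, $\alpha$, and an integer $\ell$, we can select at most $C_0=\ell\cdot2^{\ell2^\ell|\Theta_\alpha|}$ members of $X$, in $\poly(C_0,n)$ time, with the following property. Every unselected $e\in X$ has $\ell$ distinct selected \emph{stand-ins}. For every context $Q$ with $h(e\mid Q)\ge-L$, all but at most $d_\alpha$ of these stand-ins $e'$ satisfy $h(e'\mid Q)\ge h(e\mid Q)-2\alpha$.
\end{lemma}

\begin{proof}
The \emph{signature} of $e$ over a set $P$ is the collection of pairs $(Y,z)$ with $Y\subseteq P$, $z\in\Theta_\alpha$, and $\psi_z(Y+e)-\psi_z(Y)>\alpha$. We run a recursion on pairs $(P,X')$, starting from $(\emptyset,X)$. If $|P|=\ell$, stop. Otherwise, partition $X'$ by signature over $P$. From each nonempty part $X''$, select one member $y$ and recurse on $(P+y,X''-y)$. At most $C_0$ applicants are selected.

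An unselected $e$ passes through $\ell$ levels. Its stand-ins are the applicants $e_1,\dots,e_\ell$ selected from its parts. Thus $e_a$ and $e$ have the same signature over $\{e_1,\dots,e_{a-1}\}$.

Given $Q$, choose $z\in\Theta_\alpha$ with $h(e\mid Q)-2\alpha\le z<h(e\mid Q)-\alpha$. Call $e_a$ \emph{bad} if $h(e_a\mid Q)\le z$. Suppose that $e_a$ is bad, and let $Y$ consist of the earlier bad stand-ins. By Lemma~\ref{lem:span}(a), $\psi_z(Y+e)-\psi_z(Y)>\alpha$. The signatures agree, so the same holds with $e_a$ in place of $e$. Each bad stand-in therefore raises $\psi_z$ by more than $\alpha$. By Lemma~\ref{lem:span}(b), there are at most $d_\alpha$ of them.
\end{proof}

\paragraph{The reduced pool.} Call $i$ \emph{rare} if $p_i\le K/(\eps T)$. The other applicants have total probability at most $K$, so there are at most $\eps T$ of them. We keep them all.

Rare applicants have $O(\frac1\eps\log\frac K\eps)$ distinct probabilities. Set
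\[
\alpha=\eps/k,\qquad\ell=\lceil d_\alpha kL/\eps\rceil,\qquad H=\lceil kTL/\eps\rceil.
\]
In each class of equal probability, apply Lemma~\ref{lem:standin}, set the selected applicants aside as a \emph{layer}, and repeat on the rest. Stop after $H$ layers or when the class is exhausted, and discard what remains. A layer has total probability at most $C_0K/(\eps T)$. The retained applicants therefore have total probability at most some bounded number $C\ge1$.

\begin{lemma}\label{lem:shrink}
Restricting to the retained applicants lowers the optimal value of $\E\rho(S,t)$ by at most $4\eps$.
\end{lemma}

\begin{proof}
For retained $e$, let $\sigma(e)=e$. Independently for each discarded $e$, choose a uniform layer of its class, and let $\sigma(e)$ be a uniform stand-in for $e$ in that layer. Simulate an optimal policy, answering an offer to $e$ by the response of $\sigma(e)$. If $\sigma(e)$ has already been approached, use a phantom. In both cases, the response is a fresh coin of bias $p_e$. Hence the simulated run has its original distribution and is independent of $\sigma$.

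Fix a simulated run $(S,t)$ with $\rho(S,t)>0$, so that $|S|\le k$ and $h(S)>-M$. Two distinct applicants have the same image with probability at most $1/H$. Except with probability $kT/H\le\eps/L$, no member of $S$ shares its image with another approached applicant. The real team is then $\sigma(S)$.

Replace the discarded members of $S$ by their images, one at a time. Suppose that each replacement so far has lost at most $2\alpha$. Let $e$ be the next member, and let $Q$ be the rest of the current set. Then $h(Q+e)\ge-M-2\eps$ and $h(Q)\le kM$, so $h(e\mid Q)\ge-L$. By Lemma~\ref{lem:standin}, except with probability $d_\alpha/\ell$, the image $\sigma(e)$ lies outside $Q$ and the replacement loses at most $2\alpha$.

Altogether, with probability at least $1-2\eps/L$, the real team has size $|S|$ and value at least $h(S)-2\eps$. At most $t$ real offers are made, $\omega$ is non-increasing, and $\rho\le L$. The claim follows.
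\end{proof}

From now on, $V$ denotes the retained pool, which we may assume is nonempty.

\subsection{Step 2: Clustering into types}

For a tuple $x$ of at most $k$ applicants, let $f(x)=\max\{h(x),-M\}$ if its entries are distinct, and let $f(x)=-M$ otherwise. Since $\omega\le M$, we have $\rho(S,t)=(f(S)+\omega(t))^+$ whenever $|S|\le k$. Let $\nu$ be the distribution on $V$ proportional to $p$, and define the pseudometric
\[
\mathrm{dist}(i,j)=\frac1k\sum_{r=0}^{k-1}\E_{Q\sim\nu^r}\,|f(Q,i)-f(Q,j)| .
\]

\begin{lemma}\label{lem:types}
For $\alpha\in(0,1]$, we can partition $V$ into $2^{\poly(kL/\alpha)}$ \emph{types} of diameter at most $12\alpha$, in $\poly(n,kL/\alpha)$ time.
\end{lemma}

The proof, in Appendix~\ref{app:types}, is a second application of Lemma~\ref{lem:span}. We take $\alpha=\eps/(kC^k)$, so the number of types is bounded.

\paragraph{A payoff that depends only on types.} For every multiset of at most $k$ types, draw one tuple whose entries are independent samples from $\nu$, conditioned on the respective types. For $|S|\le k$, let $\tilde f(S)$ be the $f$-value of the tuple drawn for the types of $S$. Define $\tilde\rho(S,t)=(\tilde f(S)+\omega(t))^+$ for $|S|\le k$, and $\tilde\rho(S,t)=0$ otherwise.

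Any policy ends with team $S$ with probability at most $\Pr[S\subseteq R]=\prod_{i\in S}p_i$. Thus, for all policies simultaneously, replacing $\rho$ by $\tilde\rho$ changes the expected payoff by at most
\[
\mathrm{err}=\sum_{|S|\le k}|f(S)-\tilde f(S)|\prod_{i\in S}p_i .
\]
This holds whether the payoff is evaluated at $t$ or at $t^-$.

To bound the error, draw $x\sim\nu^r$, and obtain $x'$ by resampling each entry within its type. Change $x$ into $x'$ one entry at a time. At each step, the other entries have distribution $\nu^{r-1}$ and are independent of the two being exchanged. Hence $\E|f(x)-f(x')|\le12\alpha kr$, and
\begin{equation}\label{eq:err}
\E[\mathrm{err}]\le\sum_{r=1}^k\frac{C^r}{r!}\cdot12\alpha kr=O(\alpha kC^k)=O(\eps).
\end{equation}

\subsection{Step 3: Dynamic programming over batches}

Partition $V$ into \emph{groups}. For each type, there is one group for its non-rare applicants, and one for each probability of its rare applicants. The number $P$ of groups is bounded. Let
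\[
\eta=\min\Big\{\frac{\eps}{4L(C+P)},\ \frac{\eps^3}{2P}\Big\}.
\]
Each applicant with $p_i>\eta$ forms a batch of its own. Call the other applicants \emph{light}. Divide the light applicants of each group into batches of total probability in $[\eta,2\eta]$, except that the last batch may be smaller. There are at most $P+C/\eta$ batches.

A \emph{batch policy} repeatedly chooses an unused batch and approaches all of its members. It makes at most $(1+2\eps)T$ offers, and its payoff is $\tilde\rho(S,t^-)$. Its state consists of the set of used batches and the multiset of hired types, with one additional state for $|S|>k$. There are boundedly many states. The transition probabilities are those of sums of independent Bernoulli variables, so dynamic programming finds an optimal batch policy within our time bound.

\begin{lemma}\label{lem:batch}
For every policy $\pi$ with at most $T$ offers, some batch policy has expected payoff at least $\E_\pi\tilde\rho(S,t)-\eps$.
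\end{lemma}

\begin{proof}
Give each light applicant an interval of length $\ell_i=-\ln(1-p_i)\le2p_i$. In each group, place these intervals consecutively on a line, batch by batch. Put an independent unit-rate Poisson process on each line. We may assume that a light applicant accepts exactly when its interval contains a point.

Simulate $\pi$ as follows. Offers to applicants that are not light are made as requested. When $\pi$ approaches a light applicant $i$, explore the next $\ell_i$ units of its group's line, and report acceptance if they contain a point. These responses have the correct distribution. Just before the exploration enters a new batch, approach all members of that batch. This is a randomized batch policy, since it can sample the points within a batch from their conditional distribution given the real responses.

The real and simulated teams have the same types unless one of two events occurs.
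\begin{itemize}
\item Two points on one line are within distance $2\eta$. The lines have total length at most $2C$, so this has probability at most $4\eta C$.
\item An unexplored part of a used batch contains a point. These parts have total length at most $4\eta P$. Given the simulated run, they still carry unit-rate Poisson processes, so this has probability at most $4\eta P$.
\end{itemize}
The two probabilities sum to at most $\eps/L$.

In a rare group, all intervals have the same length. The real offers to this group therefore exceed the simulated ones by at most the size of one batch, which is at most $2\eta T/\eps^2$. Over all rare groups, the excess is at most $\eps T$. There are at most $\eps T$ non-rare applicants. The real number of offers $t'$ thus satisfies $t'\le t+2\eps T$, and so $\omega((t')^-)\ge\omega(t)$. Since $\tilde\rho\le L$, the lemma follows.
\end{proof}

\paragraph{Putting it all together.} The restriction to $|S|\le k$ loses $O(\eps)$, and Lemmas~\ref{lem:shrink} and~\ref{lem:batch} lose $5\eps$. Passing from $\rho$ to $\tilde\rho$ and back loses $O(\eps)$ in expectation, by \eqref{eq:err}. The optimal batch policy therefore satisfies $\E(h(S)+\omega(t^-))^+\ge\mathrm{SP}-O(\eps)$. This proves Theorem~\ref{thm:sparse}.

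\appendix
\section{Additional Proofs from Section~\ref{sec:background}}\label{app:background}

\subsection{Proof of Lemma~\ref{lem:price}}

Let $A$ attain $U(S,q)$, and let $A'$ attain $U(q')$. Apply (G4) to $S\cup A$ and $A'$ with $I=S$. This gives $J\subseteq A'\setminus A$ with $|J|\le|S|$ and
\[
g(S\cup A)+g(A')\le g(A\cup J)+g(S\cup(A'\setminus J)).
\]
Both $q$ and $q'$ are finite on $J$. Subtracting $q(A)+q'(A')$ yields
\[
U(S,q)+U(q')\le U(q)+U(S,q')+q(J)-q'(J)\le U(q)+U(S,q')+\delta|S|.
\]
For the second claim, let $i\notin X$, and regard $q^X$ as a price vector on $B-i$. Then
\begin{equation}\label{eq:marg}
U(q^{X+i})-U(q^X)=\big(m(i,q^X)-q_i\big)^+ .
\end{equation}
By the first claim with $\delta=0$, this quantity does not increase as $X$ grows.

\subsection{Proof of Lemma~\ref{lem:swap}}

Let $q'$ be the raised vector, and perturb both vectors so that $X=D(q)$ and $Y=D(q')$ are the unique optima. If $i\notin X$, then $Y=X$. If $i\in X\cap Y$, then both sets are best among those containing $i$, so again $Y=X$.

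Otherwise, take $J$ as in \eqref{eq:exc}. At prices $q$, the set $(Y\setminus J)+i$ is no better than $X$. By \eqref{eq:exc}, the set $(X-i)\cup J$ is then at least as good as $Y$. Neither of these two sets contains $i$, so the comparison also holds at prices $q'$. By uniqueness, $Y=(X-i)\cup J$.

\subsection{Proof of Lemma~\ref{lem:phantom}}

For (a), use a phantom whenever $g(i\mid S)<0$. Then $g(S)\ge0$ throughout. Once $\hat S$ is infeasible, it stays infeasible. Until then, $g(i\mid\hat S)\le g(i\mid S)$ by (G1). A real hire therefore adds at least as much to $S$ as to $\hat S$, and a phantom hire lowers $g(\hat S)$.

For (b), order $S$ by hiring time and apply (G1). To reduce the number of offers, choose $T$ of the $T'$ stages uniformly at random, and use phantoms in the others. The simulated run is independent of this choice.

For (c), let $S$ be the current team, and let $A$ be the hires among the next $T$ offers. By (G1), these offers form a valid policy starting from the empty team, and $g(A\mid S)\le g(A)$. The last claim follows because a run begins at most $1+\tau/T$ consecutive groups of $T$ offers.

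\subsection{Proof of Lemma~\ref{lem:norm}}

\paragraph{Capping values.} Call $j$ a \emph{star} if $g(j)>M$. Define a second instance by setting $p'_j=p_jg(j)/M$ for stars, keeping the other probabilities, and letting
\[
g'(S)=g(S)-\sum_{\text{stars }j\in S}(g(j)-M).
\]
This valuation is GS and has the same feasible sets as $g$.

Take any set of at most $T$ stars, and approach them in the original instance until one accepts. The success probability is at most $\opt/M\le\frac12$, so each star is reached with probability at least $\frac12$. Hence $\sum p_jg(j)\le2\opt\le1$ over this set, which gives
\begin{equation}\label{eq:stars}
\sum p_j\le\sum p'_j\le\eps .
\end{equation}

For a policy $\pi$, consider the run in which all stars reject. Let $S_0$ be its team and $J_0$ the stars that it approaches. The quantity
\[
\mathrm{Lin}(\pi)=\E\Big[g(S_0)+\sum_{j\in J_0}p_jg(j)\Big]
\]
is the same in both instances. We claim that the following bounds hold in either instance. To check them, condition on the coins of $\pi$ and on the responses of the non-stars.
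\begin{itemize}
\item \emph{A safe policy earns at most $\mathrm{Lin}(\pi)$ plus $\eps$ times the optimum.} The value collected before the first star is hired is at most $g(S_0)$. That star adds at most its individual value. A star is hired with probability at most $\eps$ by \eqref{eq:stars}, and Lemma~\ref{lem:phantom}(c) bounds what is gained afterwards.
\item \emph{If $\pi$ is stopped once a star accepts, it earns at least $(1-\eps)\mathrm{Lin}(\pi)$.} With probability at least $1-\eps$, the final team is $S_0$. Each $j\in J_0$ is reached with probability at least $1-\eps$. If $j$ accepts, the team is worth at least the individual value of $j$, because $g$ is monotone and $j$ is the only star in the team.
\end{itemize}
Both optima therefore lie between $1-\eps$ and $1/(1-\eps)$ times $\max_\pi\mathrm{Lin}(\pi)$. In particular, the second optimum is at most $1$ and differs from $\opt$ by $O(\eps)$. The same two bounds transfer any safe policy from the second instance to the first, at a loss of $O(\eps)$.

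\paragraph{Rounding probabilities.} Round each $p'_i$ down to a power $p''_i$ of $1-\eps$. A policy for the rounded instance can be executed by making each intended offer with probability $p''_i/p'_i$ and otherwise recording a rejection.

Conversely, an optimal safe policy for $p'$ can be simulated in the rounded instance by treating each rejection as a phantom acceptance with probability $(p'_i-p''_i)/(1-p''_i)$. Each simulated hire is real with probability at least $1-\eps$. By Lemma~\ref{lem:phantom}(b), the rounding loses at most $\eps$. Finally, delete all applicants with $p''_i<\eps^2/T$. By the same lemma, this loses at most $T\cdot(\eps^2/T)\cdot M=\eps$.

\section{Additional Proofs from Section~\ref{sec:sep}}\label{app:conc}

\subsection{Proof of Lemma~\ref{lem:conc}}

Fix $\lambda\in\Lambda$ with $u(\lambda)\le2$, and let $G_\lambda=U_\lambda-\psi_\delta(B\cap R)$. By \eqref{eq:marg}, removing $i\in B\cap R$ from $R$ lowers its two terms by
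\[
a_i=\big(m(i,(\lambda c)^{R-i})-\lambda c_i\big)^+\qquad\text{and}\qquad a'_i=\big(m(i,\delta^{R-i})-\delta\big)^+ .
\]
Since $0\le\lambda c\le\delta$, Lemma~\ref{lem:price} gives $0\le m(i,\delta^{R-i})-m(i,(\lambda c)^{R-i})\le\delta$. Hence $|a_i-a'_i|\le\delta$, and $(a_i-a'_i)^2\le\delta(a_i+a'_i)$. By submodularity, $\sum_ia_i\le U_\lambda$ and $\sum_ia'_i\le\psi_\delta(B\cap R)\le2$. Inequality \eqref{eq:es} now gives $\Var\, G_\lambda\le4\delta$.

Finally, $|U_\lambda-u(\lambda)|\le|G_\lambda-\E G_\lambda|+\Delta+\E\Delta$. The expected maximum is therefore at most $\sqrt{4\delta|\Lambda|}+6\eps$. This is $O(\eps)$, because $\delta\le\eps^4$ and $|\Lambda|=\eps^{-2}+1$.

\section{Additional Proofs from Section~\ref{sec:sparse}}\label{app:types}

\subsection{Proof of Lemma~\ref{lem:types}}

\paragraph{Few patterns on a sample.} Fix a family of $s$ contexts. For each applicant $e$ and each $z\in\Theta_\alpha$, we build a list of contexts from this family, all satisfying $h(e\mid Q)\le z$. Start with the empty list. Append such a context $Q$ whenever some applicant has marginal value at most $z$ on all listed contexts, but more than $z+\alpha$ on $Q$. Stop when no context can be appended.

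Let $Q_1,\dots,Q_r$ be the list, and let $e_1,\dots,e_r$ be the applicants that caused these additions. Put $Y_a=\{e_{a+1},\dots,e_r\}$. Every member of $Y_a$ has marginal value at most $z$ on $Q_a$. Lemma~\ref{lem:span}(a) gives $\psi_z(Y_{a-1})>\psi_z(Y_a)+\alpha$ for all $a$, and Lemma~\ref{lem:span}(b) gives $\psi_z(Y_1)\le3kL$. Hence $r\le d_\alpha+1$. Grouping applicants by their lists, over all $z$, thus creates at most $(s+1)^{(d_\alpha+1)|\Theta_\alpha|}$ classes.

Let $e$ and $e'$ be in the same class, and let $Q$ be in the family. By the stopping condition, $h(e\mid Q)\le z$ implies $h(e'\mid Q)\le z+\alpha$, and the same holds with $e$ and $e'$ exchanged. The numbers $\max\{h(e\mid Q),-L\}$ and $\max\{h(e'\mid Q),-L\}$ therefore differ by at most $2\alpha$. Since $h(Q)-L\le-M$, we have, for $|Q|<k$,
\[
f(Q,e)=\max\big\{-M,\ h(Q)+\max\{h(e\mid Q),-L\}\big\}.
\]
It follows that $|f(Q,e)-f(Q,e')|\le2\alpha$. If a tuple $Q$ has repeated entries or is infeasible, then $f(Q,\cdot)$ is constant, so the family may include such tuples as well.

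\paragraph{Packing.} Suppose that $J\ge2$ applicants have pairwise distances above $4\alpha$. Sample $s=O((L/\alpha)^2\log J)$ tuples from the distribution that defines $\mathrm{dist}$. By Hoeffding's inequality and a union bound, some outcome makes all their empirical distances exceed $2\alpha$. For this outcome, the $J$ applicants lie in different classes. Hence $J\le(s+1)^{(d_\alpha+1)|\Theta_\alpha|}$, which implies $J\le2^{\poly(kL/\alpha)}$.

\paragraph{The partition.} Estimate all pairwise distances to within $\alpha$. Choose a maximal set of centers whose estimated distances exceed $5\alpha$. The packing bound limits their number. By maximality, every applicant can be assigned to a center at true distance at most $6\alpha$. The resulting clusters are the required types.

\end{document}
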